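\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\h{\mathrm{H}}
\def\B{\mathcal{B}}
\def\dd{\mathrm{d}}
\def\pr{\mathrm{pr}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\ad{\mathrm{ad}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\String{\mathrm{String}}
\def\fr#1{\mathfrak{#1}}
\def\sh#1{\underline{#1}}

\title{A Polygon Model for the String 2-Group\\ and the Strictification of Lie 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
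\maketitle

\begin{abstract}
We construct a canonical model for the string 2-group whose multiplication is a strictly associative smooth functor, and whose components are all finite-dimensional. Their dimensions grow linearly, and we prove that this is unavoidable. In particular, no finite-dimensional coherent Lie 2-group in the sense of Baez and Lauda has the homotopy type of the string group. We then treat arbitrary stacky Lie 2-groups. We show that each of them has a strict Hilbert model, and we give necessary and sufficient conditions for the existence of a coherent and of a strict model in finite dimensions.

\smallskip\noindent\textbf{MSC 2020}: Primary 22A22; secondary 22E41, 53C08, 58H05.
\end{abstract}

\section{Introduction}

Let $G$ be a compact, simple, simply-connected Lie group, for instance $\mathrm{Spin}(n)$ with $n\geq 5$. Its 3-connected cover $\String(G)$ is not a finite-dimensional Lie group, and so one looks for smooth models among Lie groupoids with a group structure. Three kinds of such structures are in use; we list them in order of increasing generality.
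\begin{enumerate}[(i)]
\item \emph{Strict} Lie 2-groups: objects and morphisms form Lie groups, and the groupoid operations are homomorphisms.
\item \emph{Coherent} Lie 2-groups \cite{BL}: multiplication, unit and inversion are smooth functors, and the group axioms hold up to coherent smooth natural transformations.
\item \emph{Lie 2-groups} without an adjective, also called stacky Lie groups \cite{SP,TZ}: the functors are replaced by smooth anafunctors.
\end{enumerate}
The string group has infinite-dimensional models of the kinds (i) and (ii) \cite{BCSS,NSW,MRW,LW1}, see also \cite{He}, and finite-dimensional ones of the kind (iii) \cite{SP,Wo}. Waldorf \cite{Wa} gave a construction that involves no choices. It passes through the loop group, and it produces \emph{either} a strict diffeological model \emph{or} a finite-dimensional model of the kind (iii). He notes that a direct construction of the required multiplicative structure on the basic gerbe is lacking, and records an argument of Nikolaus that excludes strict finite-dimensional extensions. For the kind (ii), Baez and Lauda \cite{BL} excluded skeletal models.

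The purpose of this paper is to determine how far strictness and finite dimension can be combined. We call a manifold \emph{locally finite-dimensional} if each component has finite dimension, and \emph{finite-dimensional} if these dimensions are bounded. Central extensions of $G$ by $\B S^1$ are classified by their level $k\in\h^4(BG,\Z)\cong\Z$, and level one is the string 2-group \cite{SP}. We put $d:=\dim G$.

\begin{maintheorem}\label{th:A}
For each $k\in\Z$ there is a canonical, locally finite-dimensional, coherent Lie 2-group $\mathcal{P}_k(G)$ that is a model for the central extension of level $k$. It has the following properties.
\begin{enumerate}[(a)]
\item Its multiplication functor is strictly associative.
\item Its manifold of objects is $\coprod_{n\geq1}U^n$, where $U\subseteq G$ is an open subset diffeomorphic to $\R^d$, and objects are multiplied by concatenation.
\item $\Aut(G)$ acts on it by strict automorphisms.
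\item Its full subgroupoid on $U^2\cong\R^{2d}$ is a finite-dimensional model of the kind (iii).
\end{enumerate}
\end{maintheorem}

The construction is direct: it consists of prequantizing an explicit 2-form on spaces of geodesic polygons in $G$. Part (d) recovers the finite-dimensional result of \cite{Wa} without loop groups or diffeological spaces. The model $\mathcal{P}_k(G)$ has two apparent defects: the dimensions of its components grow linearly, and its unit is weak. Neither can be removed.

\begin{maintheorem}\label{th:B}
Let $k\neq0$, and consider any locally finite-dimensional model for the extension of level $k$ whose multiplication is a smooth functor. There is a number $N$ such that every product of $r$ copies of the unit object lies in a component of dimension at least $d+2\lfloor r/N\rfloor$. In particular, the model is not finite-dimensional and its unit is not strict.

Moreover, no finite-dimensional coherent Lie 2-group has a geometric realization that is weakly homotopy equivalent to $\String(G)$.
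\end{maintheorem}

This raises the same questions for all levels over all Lie groups, and finally for all Lie 2-groups. Let $\Gamma$ be a finite-dimensional Lie 2-group, and let $A$ be the identity component of the automorphism group of its unit object. In Section \ref{sec:models} we attach to $\Gamma$ a simply-connected Lie group $L$ and an extension $\Gamma_L$ of $L$ by $\B A$. If $\Gamma$ is itself an extension of a Lie group by $\B A$, then $L$ is the universal cover of the identity component of that group, and $\Gamma_L$ is the pullback. As a gerbe over $L$, the extension $\Gamma_L$ has a Dixmier-Douady class $c(\Gamma)\in\h^3(L,\pi_1A)$. Let $S\subseteq L$ be a Levi subgroup.

\begin{maintheorem}\label{th:C}
Let $\Gamma$ be any finite-dimensional Lie 2-group.
\begin{enumerate}[(a)]
\item $\Gamma$ has a strict model whose objects and morphisms form Hilbert Lie groups.
\item $\Gamma$ has a strict finite-dimensional model if and only if $\Gamma_L$ splits over $S$.
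\item $\Gamma$ has a coherent finite-dimensional model if and only if $c(\Gamma)=0$.
\end{enumerate}
\end{maintheorem}

No connectedness, compactness or centrality is assumed. For compact groups the two conditions coincide.

\begin{maincorollary}\label{co:D}
Let $K$ be any compact Lie group and $\xi\in\h^4(BK,\Z)$. The central extension of $K$ by $\B S^1$ with class $\xi$ has a strict Hilbert model. It has a strict finite-dimensional model if and only if it has a coherent one, and this happens if and only if $\xi$ vanishes on the universal cover of the commutator subgroup of the identity component of $K$.
\end{maincorollary}

Several cases of Theorem \ref{th:C} were known. Trentinaglia and Zhu \cite{TZ} strictified all connected \'etale Lie 2-groups, and we use their theorem. Ganter \cite{Ga} constructed strict finite-dimensional extensions of tori. Ludewig and Waldorf constructed strict Fr\'echet extensions of connected Lie groups from disjoint commutative loop group extensions \cite{LW1}, and of simply-connected ones from invariant bilinear forms \cite[Theorem 6.6]{LW2}. The Levi condition in (b) is the group-level counterpart of Hochschild's criterion for finite-dimensional Lie algebra kernels \cite{Ho}; our proof is independent of it. In contrast to the model of Theorem \ref{th:A}, the models of Theorem \ref{th:C} depend on choices.

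Section \ref{sec:models} reduces strictification to the problem of killing a cohomology class by a surjective homomorphism. In Section \ref{sec:coh} we show that, after a finite-dimensional enlargement of the group, this class is invariant under homotopies of homomorphisms. Section \ref{sec:strict} provides the homotopies. Section \ref{sec:coherent} contains the dimension estimate behind Theorem \ref{th:B}. We conclude in Section \ref{sec:string} with the polygon model; this section is independent of the others.

\section{Lie 2-Groups and their Models}\label{sec:models}

Manifolds are Hausdorff and second countable, and ``simply-connected'' includes ``connected''. Lie groups and Lie 2-groups are finite-dimensional unless stated otherwise. In Sections \ref{sec:models} to \ref{sec:coherent} the letter $G$ denotes a general Lie group.

\subsection{Atlases}

We regard Lie groupoids as stacks on the site of Hilbert manifolds with open covers, so that anafunctors are morphisms of stacks. A \emph{homomorphism} of Lie 2-groups is a monoidal morphism of stacks. A \emph{model} for $\Gamma$ is a Lie 2-group equivalent to $\Gamma$.

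An \emph{atlas} is a representable surjective submersion $\sigma:Y\to\Gamma$ from a manifold. It determines a Lie groupoid $\Gamma_\sigma$ equivalent to $\Gamma$, with objects $Y$ and morphisms $Y\times_\Gamma Y$. A morphism $\Gamma^n\to\Gamma$ is induced by a smooth functor $\Gamma_\sigma^n\to\Gamma_\sigma$ if and only if its composite with $\sigma^n$ lifts along $\sigma$ up to isomorphism. The 2-morphisms between such functors are the smooth natural transformations. The following observation is standard.

\begin{lemma}\label{lem:strict}
If $Y$ is a Hilbert Lie group and the atlas $\sigma:Y\to\Gamma$ is a homomorphism, then $\Gamma_\sigma$ is a strict model for $\Gamma$. It is finite-dimensional if $Y$ is. Conversely, the group of objects of a strict model is such an atlas.
\end{lemma}

\begin{proof}
The product of $a:\sigma(x)\to\sigma(x')$ and $b:\sigma(y)\to\sigma(y')$ is defined as the composite
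\[
\sigma(xy)\cong\sigma(x)\sigma(y)\xrightarrow{\;ab\;}\sigma(x')\sigma(y')\cong\sigma(x'y').
\]
This is smooth and functorial. By the axioms of a monoidal functor it is associative with unit $\id_1$. Since $(\pr_1,m):\Gamma^2\to\Gamma^2$ is an equivalence, where $m$ is the multiplication, the equation $ab=\id_1$ has a unique solution $b$, depending smoothly on $a$. By construction, the equivalence $\Gamma_\sigma\to\Gamma$ is monoidal. The converse is clear.
\end{proof}

\subsection{Reduction to Extensions}

A \emph{$G$-module} is a connected abelian Lie group $A$ with a smooth action of $G$ by automorphisms. An \emph{extension} of $G$ by $\B A$ is a Lie 2-group $E$ with a homomorphism $E\to G$ that is a gerbe, such that $\Aut(1)=A$ and conjugation induces the given action. It \emph{splits over} a homomorphism $f:Y\to G$ if $f$ lifts to a homomorphism $Y\to E$.

Let $\Gamma$ be a Lie 2-group, and let $A$ be the identity component of the abelian Lie group $\Aut(1)$. For every object $x$ the map $a\mapsto a\cdot\id_x$ is an isomorphism $\Aut(1)\to\Aut(x)$, natural and smooth in $x$. Its inverse is translation by $x^{-1}$, which is locally the restriction of a smooth functor. Hence the isotropy bundle of $\Gamma$ is $\Aut(1)\times\Gamma_0$, and $A$ acts freely and properly on $\Gamma_1$, compatibly with composition. We obtain a Lie groupoid
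\[
\bar\Gamma:=(\Gamma_1/A\rightrightarrows\Gamma_0)
\]
over which $\Gamma$ is a gerbe with band $A$. Anafunctors are locally smooth functors, and so they preserve the identity components of isotropy groups. The 2-group structure therefore descends to $\bar\Gamma$.

The isotropy groups of $\bar\Gamma$ are discrete, so $\bar\Gamma$ is equivalent to an \'etale groupoid \cite[Theorem 1]{CM}. The main theorem of \cite{TZ} states that a connected \'etale Lie 2-group is equivalent to a crossed module from its (discrete) fundamental group to a simply-connected Lie group. Thus, the universal covering of the identity component of $\bar\Gamma$ is a homomorphism $L\to\bar\Gamma$ from a simply-connected Lie group $L$. We define
\[
\Gamma_L:=\Gamma\times_{\bar\Gamma}L .
\]
This is an extension of $L$ by $\B A$, and a covering of the identity component of $\Gamma$. Its class as a gerbe is $c(\Gamma)\in\h^2(L,\sh A)=\h^3(L,\pi_1A)$.

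\begin{proposition}\label{prop:reduction}
There is a Lie group $G$ with identity component $L$ and free component group $F=\pi_0G$, an extension $E$ of $G$ by $\B A$ with $E|_L=\Gamma_L$, and a homomorphism $E\to\Gamma$ that is a surjective covering. If $f:Y\to G$ is a surjective submersion and $Y\to E$ is a lift of $f$, then the composite $Y\to\Gamma$ is an atlas.
\end{proposition}

\begin{proof}
The fundamental groupoid $\Pi$ of $\bar\Gamma$ is a discrete 2-group, and the canonical morphism from $\bar\Gamma$ to the constant stack $\Pi$ is a homomorphism. Choose a countable free group $F$ with a surjection onto $\pi_0\Pi$. It lifts to a homomorphism $F\to\Pi$, because the obstruction lies in $\h^3(F,\pi_1\Pi)=0$. Put
\[
G:=\bar\Gamma\times_\Pi F\quad\text{and}\quad E:=\Gamma\times_{\bar\Gamma}G .
\]
The fibre of $G$ over an element of $F$ is the universal cover of a component of $\bar\Gamma$. Over $1\in F$ it is $L$, and the other fibres are translates of $L$. So the group stack $G$ is a manifold, that is, a Lie group. The homomorphism $G\to\bar\Gamma$ is a surjective covering, and so is its base change $E\to\Gamma$. Finally, over small open sets $W\subseteq G$ we have $E\cong W\times\B A$, and a lift of $f$ is locally the composite of $f$ with the atlas $W\to W\times\B A$.
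\end{proof}

We also need a construction in the opposite direction. For a model $\Gamma'$ of $\Gamma$ put
\begin{equation}\label{eq:Z}
Z:=\Gamma'_0\times_{\bar\Gamma}L .
\end{equation}
This is a covering space of an open subset of $\Gamma'_0$. The projection $\pi:Z\to L$ is a surjective submersion with a tautological lift $Z\to\Gamma_L$. If the multiplication of $\Gamma'$ is a smooth functor, it induces a smooth map $Z\times Z\to Z$ covering the multiplication of $L$. If $\Gamma'$ is strict, then $Z$ is a Lie group and $Z\to\Gamma_L$ is a homomorphism.

\section{Cohomology and Homotopies of Homomorphisms}\label{sec:coh}

Let $G$ be a Lie group and $A$ a $G$-module, with Lie algebras $\fr g$ and $\fr a$. We write the nerve of $G$ as $N_pG=G^{p+1}/G$, for the diagonal action by left translations. The face maps omit one entry. The equivariant smooth maps from invariant open subsets of $G^{p+1}$ to $A$ form a sheaf $\sh A$ on the simplicial manifold $N_\bullet G$. We put
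\[
\h^n(G,A):=\h^n(N_\bullet G,\sh A).
\]
This is the smooth Segal-Mitchison cohomology in the form given by Brylinski \cite{Bry}. The definition also applies to Hilbert Lie groups. We use the following standard facts; see \cite{Br,Bry,SP}.
\begin{enumerate}[(C1)]
\item An extension $E$ of $G$ by $\B A$ has a class $\xi\in\h^3(G,A)$. It splits over a homomorphism $f:Y\to G$ from a Hilbert Lie group if and only if $f^*\xi=0$. (The class is the \v Cech cocycle formed by local sections of $E$, local isomorphisms comparing them with each other and with their products, and the associator. A trivialization of the cocycle is a splitting. The dimension plays no role here.)
\item $\h^2(G,A)$ classifies Lie group extensions of $G$ by $A$.
\item Short exact sequences of modules induce long exact sequences. An open normal subgroup $G'\subseteq G$ gives a spectral sequence $\h^p(G/G',\h^q(G',A))\Rightarrow\h^{p+q}(G,A)$. For discrete groups, $\h^n$ is ordinary group cohomology.
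\end{enumerate}
An extension splits over its own total space. So (C2) shows that every class in $\h^2(G,V)$, where $V$ is a finite-dimensional representation, vanishes on an extension of $G$ by the vector group $V$.

Let $\mathcal{E}$ be the sheaf on $N_\bullet G$ of equivariant $\fr a$-valued 1-forms on invariant open subsets of $G^{p+1}$. Put $W:=\Hom(\fr g,\fr a)$. Contraction with the fundamental vector fields of the diagonal action gives an exact sequence
\begin{equation}\label{eq:bott}
0\to\Omega^1\to\mathcal{E}\xrightarrow{\;\iota\;}\sh W\to0,
\end{equation}
where $\Omega^1$ consists of the horizontal forms. The map $\iota$ is onto since one may compose a section of $\sh W$ with the right-invariant Maurer-Cartan form of the first factor. The next lemma is a version of a computation of Bott \cite{Bo}.

\begin{lemma}\label{lem:acyclic}
$\h^n(N_\bullet G,\mathcal{E})=0$ for all $n$.
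\end{lemma}

\begin{proof}
The sheaf $\mathcal{E}$ is fine on each $N_pG$, so its cohomology is computed by global sections, with the alternating sum $\delta$ of the face maps. A 1-form on a power of $G$ is determined by its values on vectors $v$ that are tangent to a single factor, say at the entry $x_i$. For such $v$ we define
\[
(\kappa\omega)_{(x_0,\dots,x_{p-1})}(v):=\omega_{(x_i,x_0,\dots,x_{p-1})}(v),
\]
where $v$ remains attached to the old copy of $x_i$. The form $\kappa\omega$ is equivariant. At $x=(x_0,\dots,x_p)$ we find
\[
(\kappa\delta\omega)_x(v)=\omega_x(v)-\sum_{j\neq i}(-1)^j\omega_{(x_i,x_0,\dots,\hat x_j,\dots,x_p)}(v)=\omega_x(v)-(\delta\kappa\omega)_x(v).\qedhere
\]
\end{proof}

The logarithmic derivative is a morphism $\dd\log:\sh A\to\mathcal{E}$. Differentiating the equivariance condition shows that $\iota\circ\dd\log$ is induced by the homomorphism of modules
\[
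D:A\to W,\qquad D(\exp a)(X):=X\cdot a .
\]
This is well defined, because the identity component of $G$ acts trivially on the lattice $\pi_1A\subseteq\fr a$. The kernel of $D$ is the submodule $B=\fr a^{\fr g}/\pi_1A$ of points fixed by the identity component, which is connected. The image $V\cong A/B$ is a linear subspace of $W$.

For the module $B$ the map $\dd\log$ takes values in $\Omega^1$. We say that a class in $\h^3(G,B)$ is \emph{connective} if it lifts to the hypercohomology of the complex $\sh B\to\Omega^1$, that is, if its image in $\h^3(N_\bullet G,\Omega^1)$ is zero. For a multiplicative gerbe this expresses the existence of a multiplicative connective structure.

\begin{proposition}\label{prop:connective}
For every $\xi\in\h^3(G,A)$ there is a surjective homomorphism $G'\to G$ of finite-dimensional Lie groups, with simply-connected solvable kernel, such that the pullback of $\xi$ is the image of a connective class $\xi'\in\h^3(G',B)$.
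\end{proposition}

\begin{proof}
The morphism $\sh A\to\sh W$ factors through $\mathcal{E}$, so $\xi$ vanishes in $\h^3(G,W)$ by Lemma \ref{lem:acyclic}. Therefore its image in $\h^3(G,V)$ comes from a class in $\h^2(G,W/V)$. Let $G_1\to G$ be an extension by a vector group on which this class vanishes. The pullback of $\xi$ then vanishes in $\h^3(G_1,V)$, and so it comes from a class $\xi_1\in\h^3(G_1,B)$.

Now we apply \eqref{eq:bott} and Lemma \ref{lem:acyclic} to $G_1$ and $B$. The connecting map is an isomorphism
\[
\h^2(G_1,\Hom(\fr g_1,\fr b))\cong\h^3(N_\bullet G_1,\Omega^1),
\]
and it is natural with respect to homomorphisms of Lie groups. Let $G'\to G_1$ be an extension by a vector group on which the class corresponding to $\dd\log\xi_1$ vanishes. The pullback $\xi'$ of $\xi_1$ is connective.
\end{proof}

A \emph{homotopy of homomorphisms} is a smooth map $h:Y\times[0,1]\to G$ such that every $h_t$ is a homomorphism. If the identity component of $G$ acts trivially on $B$, then all $h_t$ induce the same action of $Y$ on $B$.

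\begin{proposition}\label{prop:homotopy}
Let $\xi'\in\h^3(G,B)$ be connective, let $Y$ be a Hilbert Lie group, and let $h$ be a homotopy of homomorphisms from $Y$ to $G$. Then $h_0^*\xi'=h_1^*\xi'$.
\end{proposition}

\begin{proof}
We identify $N_pG$ with $G^p$. Then $\sh B$ and $\Omega^1$ are the usual sheaves of $B$-valued functions and $\fr b$-valued 1-forms, with one face map twisted by locally constant automorphisms. The homotopy induces a simplicial map $N_\bullet Y\times[0,1]\to N_\bullet G$. We pull back a lift of $\xi'$ and keep only the $\dd t$-components of the 1-forms. This gives a class $\zeta$ in the hypercohomology of the complex
\[
\sh B\xrightarrow{\;\partial_t\log\;}\sh{\fr b}\qquad\text{on }N_\bullet Y\times[0,1].
\]
Restricting the degree zero part of $\zeta$ to time $t$ yields $h_t^*\xi'$.

The morphism $\partial_t\log$ is onto, by integration in $t$. Its kernel is $\pr^{-1}\sh B$, where $\pr$ is the projection to $N_\bullet Y$. Since $\pr$ is proper with contractible fibres, it induces an isomorphism in the cohomology of $\sh B$ on each simplicial level, and hence in total. So $\zeta$ is the pullback of a class in $\h^3(Y,B)$. This class equals $h_t^*\xi'$ for every $t$.
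\end{proof}

\section{Strict Models}\label{sec:strict}

In this section we prove parts (a) and (b) of Theorem \ref{th:C}. Let $G$, $L$, $F$ and $E$ be as in Proposition \ref{prop:reduction}, and let $\xi\in\h^3(G,A)$ be the class of $E$. By Lemma \ref{lem:strict} and (C1), a strict model is obtained from any homomorphism $f:Y\to G$ that is a surjective submersion and satisfies $f^*\xi=0$.

For this purpose we may replace $G$ by the group $G'$ of Proposition \ref{prop:connective}. The identity component stays simply-connected, the component group stays $F$, and the given Levi subgroup $S$ lifts isomorphically to a Levi subgroup. Thus, we assume from now on that $\xi$ is the image of a connective class $\xi'\in\h^3(G,B)$. It suffices to achieve $f^*\xi'=0$.

\begin{proof}[Proof of Theorem \ref{th:C} (a)]
We use a Hilbert version of the path group of \cite{BCSS}. Let $\mathcal{A}$ be the Hilbert space of real power series $\sum_{n\geq1}a_nt^n$ with $\sum n^24^na_n^2<\infty$. It is a closed subalgebra of the Sobolev algebra $W^{1,2}$ of the circle of radius $2$. Its multiplication is therefore continuous, and the evaluation $\mathcal{A}\times[0,1]\to\R$ is smooth.

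The Hilbert Lie algebra $\fr g\otimes\mathcal{A}$ injects continuously into the Lie algebra of the Banach Lie group $C([0,1],L)$. By \cite{EK}, a Banach Lie algebra with this property is the Lie algebra of a simply-connected Lie group $Y_0$. Evaluation at $t$ integrates to a homomorphism $\ev_t:Y_0\to L$. It is jointly smooth, since near $y=\exp X_1\cdots\exp X_n$ it is given by
\[
\ev_t(y\exp X)=\exp X_1(t)\cdots\exp X_n(t)\exp X(t).
\]
The homomorphism $\ev_0$ is trivial, and $\ev_1$ is a surjective submersion.

Since $F$ is free, $G\to F$ has a homomorphic section $j$. Via $\mathrm{Ad}\circ j$ the group $F$ acts on $\fr g\otimes\mathcal{A}$, and hence on $Y_0$. We put
\[
Y:=Y_0\rtimes F\quad\text{and}\quad h_t(y,u):=\ev_t(y)j(u).
\]
This is a homotopy of homomorphisms, $h_1$ is a surjective submersion, and $h_0$ factors through $F$. As $\h^3(F,B)=0$, Proposition \ref{prop:homotopy} gives $h_1^*\xi'=h_0^*\xi'=0$.
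\end{proof}

In finite dimensions we cannot contract the whole group, but we can contract the radical.

\begin{lemma}\label{lem:radical}
There are a homomorphic section $j:F\to G$ whose image normalizes $S$, a finite-dimensional Lie group $Y$, and a surjective homomorphism $f:Y\to G$ with the following property: two successive homotopies of homomorphisms connect $f$ to a homomorphism that factors through $S\rtimes F\to G$.
\end{lemma}

\begin{proof}
For the structure theory used here we refer to \cite[Ch.~I, \S\S5--6 and Ch.~VII, \S\S2--3]{Bou}. Let $\fr r$ be the radical of $\fr g$, let $\fr z$ be the centralizer of $\fr s$ in $\fr r$, and let $\fr c$ be a Cartan subalgebra of $\fr z$. The algebra $\fr c$ and the ideal $\fr n:=[\fr g,\fr r]$ are nilpotent. From $\fr r=\fr z+[\fr s,\fr r]$ and $\fr z=\fr c+[\fr z,\fr z]$ we get
\[
\fr g=\fr s+\fr c+\fr n .
\]
Levi subalgebras of $\fr g$ are conjugate under $L$, and Cartan subalgebras of the solvable algebra $\fr z$ are conjugate under $\exp\fr z$. Hence, every component of $G$ contains an element that normalizes both $\fr s$ and $\fr c$. We define $j$ by choosing such elements for the free generators of $F$.

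Let $\hat{\fr c}$ and $\hat{\fr n}$ be the free nilpotent Lie algebras on the vector spaces $\fr c$ and $\fr n$, of the same nilpotency classes as $\fr c$ and $\fr n$. They are graded, finite-dimensional, and map onto $\fr c$ and $\fr n$. The algebra $\fr s\oplus\hat{\fr c}$ maps to $\fr g$. It thus acts on $\fr n$, and this action extends to an action on $\hat{\fr n}$ by derivations of degree zero. We obtain a surjective homomorphism
\[
\fr y:=(\fr s\oplus\hat{\fr c})\ltimes\hat{\fr n}\to\fr g .
\]
The group $F$ acts on $\fr y$ by functoriality, and the homomorphism is equivariant. Let $Y_0$ be the simply-connected group with Lie algebra $\fr y$, let $Y:=Y_0\rtimes F$, and let $f$ be the induced homomorphism, equal to $j$ on $F$.

Let $\delta_t$ be the endomorphism of $\fr y$ that is the identity on $\fr s\oplus\hat{\fr c}$ and multiplies the degree $i$ part of $\hat{\fr n}$ by $t^i$. Let $\epsilon_t$ be the endomorphism that is the identity on $\fr s$, vanishes on $\hat{\fr n}$, and multiplies the degree $i$ part of $\hat{\fr c}$ by $t^i$. Both families consist of $F$-equivariant Lie algebra homomorphisms, and so they integrate to homotopies of homomorphisms from $Y$ to $Y$. We have $\delta_1=\id$ and $\delta_0=\epsilon_1$, while $\epsilon_0$ is the projection to $\fr s$. So $f\circ\delta_t$ and $f\circ\epsilon_t$ are the required homotopies.
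\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C} (b)]
Suppose that $\Gamma_L$ splits over $S$, so that $\xi|_S=0$. The group $S$ is simply-connected and semisimple. By Levi's theorem, every Lie group extension of $S$ splits. Hence $\h^2(S,M)=0$ for every module $M$. Taking $M=A/B$ shows that $\h^3(S,B)\to\h^3(S,A)$ is injective, and so $\xi'|_S=0$.

As $F$ has cohomological dimension at most one, (C3) gives an exact sequence
\[
\h^1(F,\h^2(S,B))\to\h^3(S\rtimes F,B)\to\h^3(S,B).
\]
Its first term is zero, so $\xi'$ vanishes on $S\rtimes F$. Lemma \ref{lem:radical} and Proposition \ref{prop:homotopy} now give $f^*\xi'=0$.

Conversely, let $\Gamma'$ be a strict finite-dimensional model, and let $L$ again be the original group attached to $\Gamma$. Then $Z$ in \eqref{eq:Z} is a finite-dimensional Lie group, and $\Gamma_L$ splits over the surjection $Z\to L$. By Levi's theorem the inclusion of $\fr s$ lifts to the Lie algebra of $Z$. Since $S$ is simply-connected, $S\to L$ lifts to $Z$. Hence $\Gamma_L$ splits over $S$.
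\end{proof}

\section{Coherent Models and the Dimension Estimate}\label{sec:coherent}

The next proposition uses nothing but the multiplication of objects. No associativity or unit is required.

\begin{proposition}\label{prop:growth}
Let $L$ be a connected Lie group, and let $\eta$ be a closed 3-form with a non-zero period over some map $S^3\to L$. Let $\pi:Z\to L$ be a submersion from a locally finite-dimensional manifold such that $\pi^*\eta$ is exact, and let $Z\times Z\to Z$ be a smooth map covering the multiplication of $L$.

For every $z\in\pi^{-1}(1)$ there is a number $N$ such that every product of $r$ copies of $z$, in any bracketing, lies in a component of dimension at least $\dim L+2\lfloor r/N\rfloor$.
\end{proposition}

\begin{proof}
Fix a base point $*\in S^2$. By assumption there is a smooth map $f:S^2\times[0,1]\to L$ that equals $1$ on $S^2\times\{0,1\}$ and on $\{*\}\times[0,1]$, and has $\int f^*\eta\neq0$. Let $s$ be a local section of $\pi$ near $1$ with $s(1)=z$. We choose $N$ so large that the maps
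\[
g_j(x,t):=f\big(x,\tfrac{j-1}{N}t\big)^{-1}f\big(x,\tfrac jNt\big),\qquad j=1,\dots,N,
\]
take values in the domain of $s$. We have $g_1\cdots g_N=f$ and $g_j(x,0)=1$.

Put $n:=\lfloor r/N\rfloor$. In the given product of $r$ copies of $z$, we replace the first $nN$ factors by the points $s(g_j(x_i,t))$, ordered lexicographically in $(i,j)$. This defines a smooth map
\[
\Phi:(S^2)^n\times[0,1]\to Z\quad\text{with}\quad\pi\Phi(x_1,\dots,x_n,t)=f(x_1,t)\cdots f(x_n,t).
\]
At $t=0$ it is constant and equal to the given product, so it takes values in the component in question. At $t=1$ it is a map $\varphi$ into the submanifold $\pi^{-1}(1)$.

Write $\pi^*\eta=\dd\beta$. The restriction of $\beta$ to $\pi^{-1}(1)$ is closed. We fix all variables but $x_i$ at $*$ and apply Stokes' theorem. This shows that the integral of $\varphi^*\beta$ over the $i$-th sphere is $\lambda:=\pm\int f^*\eta\neq0$. Therefore
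\[
\int_{(S^2)^n}(\varphi^*\beta)^n=n!\,\lambda^n\neq0 .
\]
So $\beta^n$ does not vanish on $\pi^{-1}(1)$ within this component, and the fibre has dimension at least $2n$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C} (c)]
The group $L$ is 2-connected, so $c(\Gamma)$ is a homomorphism from $\pi_3L$ to the lattice $\pi_1A$. If it is non-zero, we compose it with a suitable linear form and obtain a real class, represented by a form $\eta$ with a non-zero period over a 3-sphere. Let $\Gamma'$ be a locally finite-dimensional model whose multiplication is a smooth functor, and let $Z$ be as in \eqref{eq:Z}. The gerbe $\Gamma_L$ has a section over $Z$, so $\pi^*\eta$ is exact. By Proposition \ref{prop:growth}, the dimensions of the components of $Z$ are unbounded. The same then holds for $\Gamma_0'$.

Conversely, let $c(\Gamma)=0$, and let $E\to G$ be as in Proposition \ref{prop:reduction}. Then $E$ has a section over $L$, and by translation a section $\sigma$ over all of $G$. It defines a finite-dimensional atlas of $\Gamma$. The two sections $\sigma(g)\sigma(g')$ and $\sigma(gg')$ differ by a principal $A$-bundle over $G\times G$. This bundle is trivial, since the components of $G\times G$ are 2-connected. Likewise, $\sigma(g)^{-1}\cong\sigma(g^{-1})$ over $G$, and $\sigma(1)\cong1$. Thus, multiplication, inversion and unit are induced by smooth functors on $\Gamma_\sigma$, and all constraints become smooth natural transformations.
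\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Here $G$ is compact, simple and simply-connected. The Dixmier-Douady class of the extension of level $k$ is $k\in\h^3(G,\Z)\cong\Z$. The estimate is Proposition \ref{prop:growth}, applied to the manifold of objects and its projection to $G$. If the unit object $z$ were strict, then all products of copies of $z$ would equal $z$, contradicting the estimate.

Now let $\Gamma$ be any finite-dimensional coherent Lie 2-group. By Theorem \ref{th:C} (c) we have $\Gamma_L\cong L\times\B A$ as stacks. So the identity component of the realization $|\Gamma|$ has a covering that is weakly equivalent to $L\times K(\pi_1A,2)$, and $\pi_i|\Gamma|\cong\pi_iL$ for $i\geq3$. If $\pi_3|\Gamma|=0$, then a maximal compact subgroup of $L$ is 3-connected and hence trivial. In this case $\pi_i|\Gamma|=0$ for all $i\geq3$. But $\pi_3\String(G)=0$, and $\pi_i\String(G)=\pi_iG\neq0$ for some $i\geq4$, because $G$ is not a $K(\Z,3)$.
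\end{proof}

\begin{proof}[Proof of Corollary \ref{co:D}]
We have $L=\R^n\times S$, where $S$ is the compact, simply-connected group named in the statement. Transgression is an isomorphism
\[
\h^3(S,S^1)\cong\h^4(BS,\Z)\to\h^3(S,\Z)\cong\h^3(L,\Z),
\]
and it takes the class of an extension to its Dixmier-Douady class \cite{Bry,SP,Wa}. So both conditions in Theorem \ref{th:C} say that $\xi$ vanishes on $S$.
\end{proof}

\begin{remark}
For non-compact groups the two conditions differ. The universal cover $S$ of $\mathrm{SL}_2(\R)$ is contractible, and van Est's theorem gives $\h^3(S,S^1)\cong\h^3(\fr{sl}_2,\R)\cong\R$. Every non-zero class defines a central extension with a coherent, but no strict, finite-dimensional model.
\end{remark}

\section{The Polygon Model}\label{sec:string}

In this section $G$ is compact, simple and simply-connected, and we prove Theorem \ref{th:A}. We combine three familiar ideas: the strictification of monoidal categories by words \cite[XI.3]{ML}, the fusion of 2-forms of Alekseev, Malkin and Meinrenken \cite{AMM}, and Kostant's prequantization \cite{Ko}.

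\subsection{Words and Polygons}

Let $\theta$ and $\bar\theta$ be the left and right Maurer-Cartan forms, with $\dd\theta=-\frac12[\theta\wedge\theta]$. For an invariant bilinear form on $\fr g$ we put
\[
\eta:=\tfrac1{12}\langle\theta\wedge[\theta\wedge\theta]\rangle\in\Omega^3(G)\quad\text{and}\quad\rho:=\tfrac12\langle\pr_1^*\theta\wedge\pr_2^*\bar\theta\rangle\in\Omega^2(G\times G).
\]
The bilinear form is fixed by requiring that $\eta$ represent $k\in\h^3(G,\Z)\cong\Z$. We write pullbacks by inserting arguments. The well-known identities for these forms then read
\begin{equation}\label{eq:forms}
\eta(gh)=\eta(g)+\eta(h)-\dd\rho(g,h),\qquad\rho(g,h)+\rho(gh,l)=\rho(h,l)+\rho(g,hl).
\end{equation}
Moreover, $\rho(1,g)=\rho(g,1)=\rho(g,g^{-1})=0$.

The elements $X\in\fr g$ for which all eigenvalues of $\ad_X$ have modulus less than $2\pi$ form a convex open set. The exponential map takes it diffeomorphically onto a dense open set $U=U^{-1}\subseteq G$. The closed complement $G\setminus U$ consists of the conjugacy classes in the wall of the Weyl alcove opposite to the origin. Its points are singular elements, and it is a finite union of submanifolds of codimension at least three.

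The radial homotopy operator yields a 2-form $\beta$ on $U$ with $\dd\beta=\eta|_U$, namely
\[
(\exp^*\beta)_X(a,b)=\Big\langle\frac{\sinh(\ad_X)-\ad_X}{\ad_X^2}\,a,\,b\Big\rangle .
\]
It satisfies $\beta(u^{-1})=-\beta(u)$.

Let $Y:=\coprod_{n\geq1}U^n$ be the semigroup of non-empty words in $U$, and let $\pi:Y\to G$ multiply the letters. This is a submersion. Already $U^2\to G$ is surjective, since $U$ is open and dense. We extend $\beta$ to $Y$ by the rule
\begin{equation}\label{eq:beta}
\beta(ww'):=\beta(w)+\beta(w')-\rho(\pi w,\pi w').
\end{equation}
By \eqref{eq:forms} this is consistent, and $\dd\beta=\pi^*\eta$.

The fibre product $Y^{[q]}$ over $G$ is the disjoint union of the manifolds
\[
Z_{n_1,\dots,n_q}:=U^{n_1}\times_G\dots\times_GU^{n_q}.
\]
In each of them we take as base point the tuple in which all letters are $1$. A point of $Z_{m,n}$ can be seen as a geodesic polygon with $m+n$ edges. On $Y^{[2]}$ we have the closed form
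\[
\omega(w,v):=\beta(v)-\beta(w).
\]

\begin{lemma}\label{lem:polygons}
The manifolds $Z_{n_1,\dots,n_q}$ are simply-connected, and $\omega$ has integral periods. On $Y^{[3]}$ and on $Y^{[2]}\times Y^{[2]}$, respectively, we have
\begin{equation}\label{eq:additive}
\omega(w,x)=\omega(w,v)+\omega(v,x)\quad\text{and}\quad\omega(ww',vv')=\omega(w,v)+\omega(w',v').
\end{equation}
\end{lemma}

\begin{proof}
The last letter of each word but the first is determined by the remaining letters. This identifies $Z_{n_1,\dots,n_q}$ with the open subset of $U^{n_1+\dots+n_q-q+1}$ on which these $q-1$ elements of $G$ lie in $U$. Each of them is a submersive function, as one sees by varying the first letter of the first word. So we remove from a contractible manifold a closed, finite union of submanifolds of codimension at least three. By transversality, the rest is simply-connected.

It now suffices to compute the periods of $\omega$ over spheres. The two components of a map $S^2\to Z_{m,n}$ extend to 3-balls in the contractible manifolds $U^m$ and $U^n$. Their images in $G$ have the same boundary and form a 3-cycle. By Stokes' theorem the period of $\omega$ is the integral of $\eta$ over this cycle, which is an integer.

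The first identity in \eqref{eq:additive} is obvious. The second follows from \eqref{eq:beta}: the two $\rho$-terms cancel, because $\pi w=\pi v$ and $\pi w'=\pi v'$.
\end{proof}

\subsection{The 2-Group Structure}

Let $P_{m,n}$ be the prequantum $S^1$-bundle of $(Z_{m,n},\omega)$. Its points are classes $[\gamma,z]$, where $\gamma$ is a path in $Z_{m,n}$ starting at the base point and $z\in S^1$. The relation is $[\gamma,z]=[\gamma',z\,e^{2\pi i\int_\Sigma\omega}]$ whenever $\Sigma$ is a homotopy from $\gamma$ to $\gamma'$ with fixed ends. The manifold $P_{m,n}$ has dimension $(m+n-1)d+1$. It comes with a connection of curvature $\omega$, and with a base point given by the constant path. Let $P$ be the union of these bundles.

We use the following \emph{rigidity principle} \cite{Ko}. Over a simply-connected based manifold, two based $S^1$-bundles with connection and the same curvature admit exactly one isomorphism that preserves connections and base points. It applies to all products of the manifolds of Lemma \ref{lem:polygons}.

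By \eqref{eq:additive}, rigidity provides two families of isomorphisms,
\[
\mu:P_{(w,v)}\otimes P_{(v,x)}\to P_{(w,x)}\quad\text{and}\quad m:P_{(w,v)}\otimes P_{(w',v')}\to P_{(ww',vv')},
\]
over $Y^{[3]}$ and over $Y^{[2]}\times Y^{[2]}$. In terms of paths of words they are
\begin{align*}
\mu\big([(\gamma_1,\gamma_2),z]\otimes[(\gamma_2,\gamma_3),z']\big)&=[(\gamma_1,\gamma_3),zz'],\\
m\big([(\gamma_1,\gamma_2),z]\otimes[(\gamma_1',\gamma_2'),z']\big)&=[(\gamma_1\gamma_1',\gamma_2\gamma_2'),zz'].
\end{align*}

\begin{proof}[Proof of Theorem \ref{th:A}]
Consider the associativity of $\mu$ over $Y^{[4]}$, the associativity of $m$ over $(Y^{[2]})^3$, and the interchange law between $\mu$ and $m$ over $(Y^{[3]})^2$. Each of them is an equality between two isomorphisms that preserve connections and base points, and so it holds by rigidity. The first says that $(Y,P,\mu)$ is a bundle gerbe over $G$. We define $\mathcal{P}_k(G)$ as its Lie groupoid, with objects $Y$, morphisms $P$ and composition $\mu$. The other two say that concatenation and $m$ form a strictly associative smooth functor.

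The unit object is the one-letter word $e:=(1)$. The inverse of $w=(u_1,\dots,u_n)$ is $\bar w:=(u_n^{-1},\dots,u_1^{-1})$. As forms in $w$, we have $\beta(ew)=\beta(we)=\beta(w)$ by \eqref{eq:beta}. The two-letter word $(u,u^{-1})$ has constant product $1$ and vanishing $\beta$, so that $\beta(w\bar w)=\beta(\bar ww)=0$ by induction on $n$. Hence, $P$ becomes flat when pulled back to $U^n$ along any of the four maps
\[
w\mapsto(ew,w),\quad(we,w),\quad(e,w\bar w),\quad(\bar ww,e).
\]
The parallel sections through the base points define the two unit constraints and the unit and counit of an adjunction between $w$ and $\bar w$. The naturality of the unit constraints, the triangle identity and the two zig-zag identities again hold by rigidity. The adjunctions extend $w\mapsto\bar w$ to a smooth functor, by taking transposes of inverses \cite{BL}. So $\mathcal{P}_k(G)$ is a coherent Lie 2-group with the properties (a) and (b).

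The projection to $G$ is a homomorphism and a gerbe. The map $m$ is $S^1$-equivariant in both arguments, so we have a central extension of $G$ by $\B S^1$. The connection on $P$ and the form $\beta$ constitute a connection on the bundle gerbe, of curvature $\eta$. As $\h^3(G,\Z)$ is torsion-free, the Dixmier-Douady class is $k$. Transgression $\h^4(BG,\Z)\to\h^3(G,\Z)$ is bijective, and so the extension has level $k$.

Automorphisms of $G$ preserve the bilinear form, the set $U$, the forms $\beta$ and $\rho$, and all base points. They thus act on the classes $[\gamma,z]$ and commute with all structure maps. This proves (c).

Finally, $U^2\to G$ is a surjective submersion. So the inclusion of the full subgroupoid $P_{2,2}\rightrightarrows U^2$ is a weak equivalence, and this subgroupoid inherits the 2-group structure. Its multiplication is the anafunctor with total space $P_{4,2}$, of dimension $5d+1$. The maps $m$ and $\mu$ identify both triple products with the anafunctor $P_{6,2}$, and this identification is the associator. This proves (d).
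\end{proof}

For $k=1$ the bundle gerbe $(U^2,P_{2,2},\mu)$ is a presentation of the basic gerbe, and the last paragraph of the proof describes its multiplicative structure directly. For $G=\mathrm{Spin}(n)$, both this gerbe and $\mathcal{P}_1(G)$ are 2-group models for $\String(n)$.

\end{document}
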